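\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}
\title{Minimal Higgs signals of a strong electroweak phase transition with a light real singlet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard model with a real singlet scalar lighter than 60 GeV is studied with the most general renormalizable potential and the leading, gauge independent, thermal corrections.
We prove that a strongly first order electroweak phase transition cannot nucleate unless the portal coupling $a_2$ and the mixing angle $\theta$ satisfy an explicit inequality.
It holds for arbitrary mixing and arbitrary singlet self-couplings, and it contains no fitted parameter.
For a singlet mass $m_2$ between 15 and 60 GeV and a perturbative quartic coupling, it implies that either $|\sin\theta|>0.01$ or the Higgs boson decays into singlet pairs with a branching ratio above $10^{-3}$.
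At zero mixing and $m_2\le30$ GeV, we also require that the universe can reach the phase from which the transition starts, and obtain $a_2\ge(2m_2^2/v^2)/[1+(m_2/19\,{\rm GeV})^2]$.
At $m_2=10$ GeV, this raises the minimal decay width to seven times the existing estimate.
\end{abstract}

\section{Introduction}

Electroweak baryogenesis is an explanation of the baryon asymmetry that colliders can test [1].
The departure from equilibrium demanded by Sakharov [2] is supplied by a first order phase transition, which must be strong if the asymmetry is to survive.
In the standard model (SM) the transition is a crossover [3].
One real singlet scalar is enough to change this [4].

Ham, Jeong, and Oh [5] sampled the parameter space of the singlet model at one loop.
They found 5000 points with a strong transition, with scalar masses down to about 20 GeV, and concluded that these points may be tested in $e^+e^-$ collisions.
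The model has since been analyzed in the mean field approximation [6, 7], on the lattice [8], and in scans aimed at linear colliders [9].
A sample, however, cannot show that \emph{every} strong transition leaves a signal.
General arguments suggest $|\sin\theta|>0.01$ as a target, but they admit exceptions [10].

The closest earlier work is that of Kozaczuk, Ramsey-Musolf, and Shelton [11].
They argued that a light singlet must induce exotic Higgs decays at some minimal rate, because bubbles do not nucleate if the portal coupling is too small.
Their semi-analytic estimate is
\begin{equation}\label{krs}
a_2\ge\frac{m_2^2}{4v^2}\,\frac{\Delta}{1-\Delta}\simeq0.58\,\frac{m_2^2}{v^2}\ .
\end{equation}
It is derived in the limit of vanishing mixing.
The number $\Delta=0.7$ stands in for the tunneling calculation and is chosen to match their scans, which were done at $|\sin\theta|=0$ and $0.01$.
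Their results, with those of Ref.~[12] for a spontaneously broken $Z_2$ symmetry, are the benchmarks for searches for exotic Higgs decays [13].

In this paper, we replace sampling and fitting by a proof, for the same thermal potential that underlies Eq.~(\ref{krs}).
We first derive a necessary condition, Eq.~(\ref{main}), which is valid for any mixing angle.
We then show that at zero mixing the region just above Eq.~(\ref{krs}) cannot be reached from high temperature when the singlet is light.
This gives the stronger bound of Eq.~(\ref{second}).
Finally, we convert both conditions into guaranteed rates for $e^+e^-$ collisions.

\section{The Higgs Potential}

Let $\phi$ be the Higgs doublet, with $h^2=2\phi^\dagger\phi$, and let the real singlet $S$ be measured from its present vacuum value.
With the couplings normalized as in Refs.~[6, 11], the general potential is
\begin{equation}
V^0=\frac{\lambda}{4}(h^2-v^2)^2+\frac14(h^2-v^2)(a_1S+a_2S^2)+\frac{M^2}{2}S^2+\frac{b_3}{3}S^3+\frac{b_4}{4}S^4\ ,
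\end{equation}
where $v=246$ GeV.
Up to a shift of $S$, this includes the potential of Ref.~[5].
The mass eigenstates are the doublet-like $h_1=(h-v)\cos\theta+S\sin\theta$, with $m_1=125$ GeV, and the orthogonal state $h_2$, with $m_2\le60$ GeV.
Writing $M_h^2=2\lambda v^2$, we have
\begin{equation}\label{mass}
M^2=m_2^2+(m_1^2-m_2^2)\sin^2\theta\ ,\qquad M_h^2=m_1^2+m_2^2-M^2\ .
\end{equation}
The leading thermal correction is
\begin{equation}
V^T=\frac{T^2}{2}c_Th^2+\frac{T^2}{12}(a_1S+a_2S^2)+\frac{T^2}{24}(2b_3S+3b_4S^2)\ ,
\end{equation}
with $c_T=0.335+\lambda/2+a_2/24$.
The constant is $(2m_W^2+m_Z^2+2m_t^2)/4v^2$ for $m_t=173$ GeV.
All statements below refer to $V^0+V^T$.

We make three assumptions.
\begin{itemize}
\item[(i)] The point $(h,S)=(v,0)$ is a global minimum at $T=0$.
\item[(ii)] At a temperature $T_c$, a symmetric minimum, with $h=0$, and a broken minimum, with $h=v_c\ge T_c$, are degenerate global minima.
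\item[(iii)] The universe follows this symmetric minimum down to some $T_n\le T_c$. There it decays through a bounce with $S_3/T_n\le170$ or, for quantum tunneling, $S_4\le170$.
\end{itemize}
The usual nucleation criterion is $S_3/T\simeq140$, so (iii) is generous.
We also take $|a_2|\le0.1$.
Larger values give large decay rates, and we return to them at the end of this section.

The strengths of the mixing and of the portal coupling are measured by
\begin{equation}\label{aeps}
a=\frac{a_1v}{2MM_h}=\frac{(m_1^2-m_2^2)\sin\theta\cos\theta}{MM_h}\ ,\qquad
\epsilon=\frac{a_2v^2}{2M^2}\ .
\end{equation}
The determinant of the mass matrix gives $M^2M_h^2(1-a^2)=m_1^2m_2^2$.
For small mixing, $M\simeq m_2$ and $a\simeq(m_1/m_2)\sin\theta$, up to a factor $1-m_2^2/m_1^2$.
Let $\epsilon_+=\max(\epsilon,0)$.
We are going to prove that (i)--(iii) imply
\begin{equation}\label{main}
\boxed{\ \Sigma\equiv3\epsilon_++9|a|\sqrt{\epsilon_+}+28a^2\ \ge\ \frac{1}{1+(M/53\,{\rm GeV})^2}\ .\ }
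\end{equation}

It is convenient to use $h^2$ as a variable, as in Ref.~[7].
We set $x=h^2/v^2$, $\tau=T^2/v^2$, and $S=\Lambda s$ with $\Lambda^2=\lambda v^4/2M^2$, and we measure the potential in units of $\lambda v^4/2$.
Up to a constant, it becomes
\begin{equation}\label{V}
V=\frac{x^2}{2}+x\,[z(s)-w]+P(s)\ ,\qquad P=B+\kappa B''-\rho z\ .
\end{equation}
Here,
\begin{equation}
z=as+\frac{\epsilon}{2}s^2\ ,\qquad B=\frac{s^2}{2}+\frac b3s^3+\frac c4s^4\ ,
\end{equation}
with $b=b_3\Lambda/M^2$ and $c=b_4\Lambda^2/M^2$.
The temperature enters through
\begin{equation}
w=1-\frac{\tau}{\beta}\ ,\qquad\rho=1-\frac\tau3\ ,\qquad\kappa=\frac{\mu\tau}{3}\ ,
\end{equation}
where $\beta=\lambda/c_T$ and $\mu=M^2/2M_h^2$.
Minimization over $x\ge0$ gives
\begin{equation}\label{minx}
\min_xV=P-\tfrac12(w-z)_+^2\ .
\end{equation}

If $a^2>1/28$, Eq.~(\ref{main}) is trivial.
We therefore suppose $a^2\le1/28$.
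The sum and the product of $M^2$ and $M_h^2$ then give $M^2\le3776$ GeV$^2$ and $M_h^2\ge15449$ GeV$^2$, so that
\begin{equation}\label{ranges}
0.1276\le\lambda\le0.1292\ ,\qquad0.316\le\beta\le0.327\ ,\qquad\mu\le0.123\ .
\end{equation}
Assumption (i), applied at $x=1$, gives $B\ge0$ for all $s$.
Applied at $x=1-z$, it gives $B\ge z^2/2$ wherever $z\le1$.
The first of these inequalities implies
\begin{equation}\label{stab}
b^2\le\frac{9c}{2}\ ,\qquad B''(s)\ge-\frac12\quad\hbox{for all }s\ .
\end{equation}

Let us first bound the critical temperature.
Denote the broken minimum by $(x_c,s_b)$, and let $z_b=z(s_b)$ and $w_c=w(T_c)$.
Then $x_c=w_c-z_b\ge\tau_c$, and in particular $z_b\le1$.
The value of Eq.~(\ref{minx}) at $s_b$ cannot exceed its value at $s=0$.
Using $B(s_b)\ge z_b^2/2$ and Eq.~(\ref{stab}) in this comparison, we obtain
\begin{equation}
-(\rho-w_c)z_b\le\frac{w_-^2}{2}+\frac{3\kappa}{2}\ ,\qquad w_-=\max(-w_c,0)\ .
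\end{equation}
Since $\rho-w_c=\tau_c(3-\beta)/3\beta$ and $w_-<\tau_c/\beta$, it follows that $-z_b\le0.57(w_-+\mu\beta)$.
If $w_c$ were negative, we would have $x_c\le0.57\mu\beta<\beta<\tau_c$, contrary to (ii).
Thus $w_c\ge0$, and $\beta(1-w_c)\le x_c\le w_c+0.57\mu\beta$.
With Eq.~(\ref{ranges}), this gives
\begin{equation}\label{wc}
w_c\ge\frac{\beta(1-0.57\mu)}{1+\beta}>\frac29\ .
\end{equation}
Consequently $T_c<125$ GeV, and $9\kappa<0.095<2w_c^2$ for all $T\le T_c$.

Next, we follow the symmetric minimum $(0,\ell)$ from $T_c$ to $T_n$.
Its local stability requires $P'(\ell)=0$ and $z(\ell)\ge w\ge w_c$.
At $T_c$ it is a global minimum, so $P(\ell)\le P(0)-w_c^2/2$.
This inequality persists on cooling, because
\begin{equation}
\frac{d}{d\tau}[P(\ell)-P(0)]=\frac{z(\ell)+\mu[B''(\ell)-1]}{3}\ge\frac13\left(\frac29-\frac{3\mu}{2}\right)>0\ .
\end{equation}
From now on, all quantities are taken at $T_n$.
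We choose the sign of $S$ so that $\ell>0$, and we define
\[
y=1/\ell\ ,\qquad\delta=s-\ell\ ,\qquad u=s/\ell=1+y\delta\ .
\]
The condition $z(\ell)\ge w$ gives
\begin{equation}\label{y}
wy^2\le|a|y+\frac{\epsilon_+}{2}\ ,\qquad\hbox{and hence}\qquad y\le\frac92|a|+\frac32\sqrt{\epsilon_+}\ .
\end{equation}

Now, we bound the potential from below on the whole field space.
The quartic $P(s)-P(\ell)$ has a double zero at $\ell$, so it equals $\delta^2q(u)$ with $q$ quadratic.
Matching its value and first two derivatives at $s=0$, we find
\begin{equation}\label{q}
2q=2q_0(1+2u+3u^2)+2yP'(0)\,u(1+2u)+P''(0)\,u^2\ ,
\end{equation}
where
\[
2q_0=2y^2[P(0)-P(\ell)]\ge y^2w_c^2\ ,\quad P'(0)=2\kappa b-\rho a\ ,\quad P''(0)=1-\rho\epsilon+6\kappa c\ .
\]
The unknown self-couplings $b$ and $c$ can be eliminated.
By Eq.~(\ref{stab}), their contribution to Eq.~(\ref{q}) is at least
\[
4\kappa by\,u(1+2u)+\tfrac43\kappa b^2u^2\ge-3\kappa y^2(1+2u)^2\ .
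\]
The $q_0$ term compensates for this, since $1+2u+3u^2\ge\frac23(1+2u)^2$ and $2w_c^2>9\kappa$.
With $0<\rho\le1$ and $|2u(1+2u)|\le1+5u^2$, we are left with
\begin{equation}\label{qlow}
2q\ge(1-\epsilon_+-5|a|y)\,u^2-|a|y\ .
\end{equation}

The energy gained by the doublet is the last term of Eq.~(\ref{minx}).
If $\epsilon\ge0$, the convex function $z$ equals $w$ at some point of $(0,\ell]$, where its slope is $\sqrt{a^2+2\epsilon w}$.
The tangent at that point gives
\begin{equation}\label{higgs}
(w-z)_+^2\le(a^2+2\epsilon w)\,\delta^2\ .
\end{equation}
If $\epsilon<0$, then $z(\ell)>0$ implies that $\nu=|\epsilon|\ell/2a$ lies in $(0,1)$, and
\[
(w-z)_+^2\le[z(\ell)-z]^2=a^2\delta^2(1-\nu-\nu u)^2\le a^2\delta^2(1-\nu+\nu u^2)\ .
\]
In both cases we have, for all $x\ge0$ and all $s$,
\begin{equation}\label{HG}
V(x,s)-V(0,\ell)\ge\frac{\delta^2}{2}(Hu^2-G)\ ,
\end{equation}
with constants that satisfy
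\begin{equation}\label{HG2}
H\le1\ ,\quad0<G\le a^2+2\epsilon_+w+|a|y\ ,\quad1-H+G\le3\epsilon_++a^2+6|a|y\le\Sigma\ .
\end{equation}
The last step uses Eq.~(\ref{y}).

We now turn Eq.~(\ref{HG}) into a bound on the tunneling rate, by comparison with a simpler potential, in the spirit of Refs.~[14].
We use two published results.
The first is the theorem of Coleman, Glaser, and Martin [15], for one field in $d=3$ or $4$ dimensions with a potential such as $m^2\delta^2/2-A|\delta|^3$.
Let $K$ and $U$ be the gradient and the potential parts of the action.
Then the least bounce action is the minimum of
\begin{equation}\label{ratio}
\frac{2K}{d}\left[\frac{(d-2)K}{-dU}\right]^{(d-2)/2}
\end{equation}
over all configurations with $U<0$.
The second is the value of that action for the cubic potential, which is $4.85\,m^3/A^2$ for $d=3$ and $22.7\,m^2/A^2$ for $d=4$ [16].

Any bounce of our model obeys the scaling identity $(d-2)K+dU=0$, so its action is equal to Eq.~(\ref{ratio}).
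Dropping the gradient energy of the doublet, or lowering the potential, can only decrease that expression.
Therefore, if the potential relative to a false vacuum is everywhere at least $m^2\delta^2/2-A|\delta|^3$, every bounce from that vacuum satisfies
\begin{equation}\label{action}
S_3\ge4.8\,\frac{\Lambda^2}{M}\frac{m^3}{A^2}\ ,\qquad S_4\ge22\,\frac{\Lambda^2}{M^2}\frac{m^2}{A^2}\ .
\end{equation}
No assumption on the tunneling path or on the wall thickness is involved.

Suppose that Eq.~(\ref{HG}) holds with $0<G<H$ and $G\le2$, and put $g=G/H$.
From $u^2\ge2gu-g^2$ we get $Hu^2-G\ge G(1-g)-2Gy|\delta|$.
Thus Eq.~(\ref{action}) applies with $m^2=G(1-g)$ and $A=Gy$.
Since $22/mM>4.8/(125\,{\rm GeV})$, either alternative in (iii) requires
\[
\frac{m^3}{A^2}\le\frac{170\times125\,{\rm GeV}\times M}{4.8\,\Lambda^2}\le\left(\frac{M}{37\,{\rm GeV}}\right)^3\ .
\]
In terms of $G$ and $H$, this is
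\begin{equation}\label{nuc}
1-\frac GH\le\left(\frac{M}{37\,{\rm GeV}}\right)^2(y^4G)^{1/3}\ .
\end{equation}

We can now finish the proof of Eq.~(\ref{main}).
We may suppose $\Sigma<1$.
Eq.~(\ref{HG2}) then gives $G\le\Sigma$ and $H\ge1-\Sigma+G$, so that $G/H\le\Sigma$.
Comparing coefficients in Eq.~(\ref{y}) with those of $\Sigma$, we find $wy^2\le\Sigma/6$ and hence $y^2\le3\Sigma/4$.
Therefore,
\[
y^2G\le\Sigma\left[\frac34(a^2+|a|y)+\frac{\epsilon_+}{3}\right]
\le\Sigma\left[\frac{33}{8}a^2+\frac98|a|\sqrt{\epsilon_+}+\frac{\epsilon_+}{3}\right]\le\frac{4}{27}\Sigma^2\ ,
\]
and $y^4G\le\Sigma^3/9$.
Eq.~(\ref{nuc}) becomes $1-\Sigma\le(M/53\,{\rm GeV})^2\,\Sigma$, which is Eq.~(\ref{main}).

We shall also need a bound on the cubic coupling, which holds for any value of $\Sigma$.
On the one hand,
\[
B(\ell)=P(\ell)-P(0)+\kappa[1-B''(\ell)]+\rho z(\ell)\le-\frac{w_c^2}{2}+\frac{3\kappa}{2}+z(\ell)\le z(\ell)\ .
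\]
On the other hand, Eq.~(\ref{stab}) gives $B(\ell)\ge\frac12\ell^2(1-\ell\sqrt{c/2})^2$.
Since $2y^2z(\ell)=\epsilon+2ay$, these combine to give
\begin{equation}\label{b}
|b|\le3\sqrt{c/2}\le3y\left(1+\sqrt{\epsilon_++2|a|y}\right)\ .
\end{equation}

So far we have not asked how the universe came to be in the symmetric minimum of (ii).
The derivation of Eq.~(\ref{krs}) requires that this minimum exist and be lower than the origin, but not that the universe can tunnel into it.
Let us add the following assumption.
\begin{itemize}
\item[(iv)] Above $T_c$ the universe has $h=0$. Starting from high temperature, it follows a local minimum continuously, except for jumps that obey the rate condition in (iii).
\end{itemize}
We shall prove that, for $\theta=0$ and $m_2=M\le30$ GeV, assumptions (i)--(iv) imply
\begin{equation}\label{second}
\boxed{\ a_2\ge\frac{2m_2^2}{v^2}\,\frac{1}{1+(m_2/19\,{\rm GeV})^2}\ .\ }
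\end{equation}
Here $a=0$ and $\mu\le0.0288$, and $\epsilon>0$ by Eq.~(\ref{main}).
Suppose that Eq.~(\ref{second}) fails, that is,
\begin{equation}\label{fail}
\epsilon\,(M/19\,{\rm GeV})^2<1-\epsilon\ .
\end{equation}
We show that a nucleating electroweak transition then needs a small cubic coupling, and that a small cubic coupling keeps the singlet near the origin at all earlier times.

Since $P''(0)>0$, a stationary point at $\ell>0$ requires $b<0$.
Put $D=|b|/3y$, which is at most 2 by Eq.~(\ref{b}).
Put also $k=6\kappa y^2$.
From $y^2\le\epsilon/2w$ and $\tau\le(1-w)/3$, we have $k\le0.0096\,\epsilon(1-w)/w\le0.034$.
If we match the cubic coefficient of $P$ in place of $P''(0)$, Eq.~(\ref{q}) takes the form
\begin{equation}
2q=Du^2+2q_0(1+u)^2-kD\,u(2+u)\ge D\,[(1-2k)u^2-k]\ .
\end{equation}
Together with Eq.~(\ref{higgs}), this gives Eq.~(\ref{HG}) with the new constants
\[
H=(1-2k)D\ge0.93D\ ,\qquad G=2\epsilon w+kD\le2\epsilon\sqrt w\ .
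\]
The last inequality follows from $2(1-\sqrt w)\ge1-w$ and $w>2/9$.
It gives $y^4G\le\epsilon^3/2w^{3/2}\le4.8\,\epsilon^3$.
Eqs.~(\ref{nuc}) and (\ref{fail}) then yield $1-G/H<(1-\epsilon)/2$, which is also true if $H\le G$.
Hence $G/H>(1+\epsilon)/2\ge\sqrt\epsilon$, and
\[
|b|=3yD\le\frac{3yG}{0.93\sqrt\epsilon}\le4.57\,\epsilon\ .
\]
Using $\mu=M^2/2m_1^2$ and Eq.~(\ref{fail}) again, we arrive at
\begin{equation}\label{smallb}
4\mu b^2<\epsilon(1-\epsilon)\ .
\end{equation}

Now let $T$ be any temperature, and write $N=P''(0)\ge1-\epsilon+\epsilon\tau/3$.
By Eq.~(\ref{smallb}), $N^2\ge\frac43\epsilon(1-\epsilon)\tau>16\kappa b^2$.
We have $P'(0)=-2\kappa|b|$ and $P''(s)\ge N-2|b|s$ for all $s$.
It follows that the smallest zero $s_0$ of $P'$ is positive, and that it lies at or below the smaller root of $-2\kappa|b|+Ns-|b|s^2$.
Thus,
\begin{equation}
N-2|b|s_0\ge\sqrt{N^2-8\kappa b^2}>\frac{N}{\sqrt2}\ ,\qquad s_0^2\le\frac{16\kappa^2b^2}{N^2}<\kappa\ .
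\end{equation}
So $s_0$ is a nondegenerate minimum of $P$ that depends continuously on $T$.
At high temperature $P$ is convex, and the universe starts at $s_0$.
At $T_n$, however, $z(s_0)<\epsilon\kappa/2<2/9$, so $\ell\ne s_0$.
The universe must therefore have jumped out of $(0,s_0)$.

At the time of this jump, stability along $h$ requires $w\le z(s_0)<\epsilon\kappa/2$.
Let $\delta$ now denote $s-s_0$.
The last term of Eq.~(\ref{minx}) vanishes if $w\le0$.
Otherwise Eq.~(\ref{higgs}) bounds its size by $\epsilon^2\kappa\delta^2/2\le\mu N\delta^2/2$.
Integrating $P''\ge N-2|b|s$ twice, we find that Eq.~(\ref{action}) applies with $m^2=2N/3$ and $A=|b|/3$.
For all $\tau$, we have $N^{3/2}/\sqrt\tau\ge\frac32(1-\epsilon)\sqrt\epsilon$.
With Eq.~(\ref{smallb}) and $\mu\Lambda^2=v^2/8$, we obtain
\begin{equation}
\frac{S_3}{T}>\frac{17.6\,v}{M\sqrt\epsilon}>220\ ,\qquad S_4>\frac{66\,v^2}{M^2}>4000\ ,
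\end{equation}
where $M\sqrt\epsilon<19$ GeV by Eq.~(\ref{fail}).
The jump thus violates (iv), and Eq.~(\ref{second}) is proved.

We now examine the consequences for $e^+e^-$ collisions.
The light scalar is produced by Higgs-strahlung with $\sigma(Zh_2)=\sin^2\theta\;\sigma_{\rm SM}$, where $\sigma_{\rm SM}$ refers to a SM Higgs boson of mass $m_2$.
It is also produced in $e^+e^-\to Zh_1$ followed by $h_1\to h_2h_2$, with the width
\begin{equation}
\Gamma=\frac{\lambda_{122}^2}{32\pi m_1}\sqrt{1-\frac{4m_2^2}{m_1^2}}\ .
\end{equation}
Differentiating $V^0$ along the mass eigenstates, we find
\begin{equation}\label{l122}
\frac{v\lambda_{122}}{\cos\theta}=a_2v^2(1-3\sin^2\theta)+(m_1^2+2m_2^2)\sin^2\theta+2b_3v\sin\theta\cos\theta\ .
\end{equation}
The last term equals $4abM^4/(m_1^2-m_2^2)$.
It could in principle cancel the first, but Eq.~(\ref{b}) prevents this.

Let $|\sin\theta|\le0.01$ and $10\le m_2\le60$ GeV.
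Then $M^2\le m_2^2+1.6$ GeV$^2$ and $|a|\le\bar a=0.01\,(m_1^2-m_2^2)/m_1m_2$.
Eq.~(\ref{main}) with $|a|=\bar a$ gives a positive lower bound $\bar\epsilon$ on $\epsilon$.
Eq.~(\ref{l122}) gives $\lambda_{122}\ge2m_2^2E\cos\theta/v$, where
\begin{equation}
E=0.9997\,\epsilon-\frac{6\bar aM^2}{m_1^2-m_2^2}\,\bar y\left(1+\sqrt{\epsilon+2\bar a\bar y}\right)\ ,\qquad\bar y=\frac92\bar a+\frac32\sqrt\epsilon\ .
\end{equation}
Since $E/\epsilon$ increases with $\epsilon$, it suffices to check that $E$ is positive at $\bar\epsilon$ and to evaluate it there.
Direct substitution gives Table 1, where the branching ratio is $\Gamma/(\Gamma+4.1\,{\rm MeV})$.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc|c}
\hline
 & \multicolumn{4}{c|}{$|\sin\theta|\le0.01$, from Eq.~(\ref{main})} & $\theta=0$, from Eq.~(\ref{second})\\
$m_2$ (GeV) & $\bar a$ & $\bar\epsilon$ & $E$ & minimal BR & minimal BR\\
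\hline
10 & 0.1242 & 0.075 & 0.067 & $5\times10^{-5}$ & $7\times10^{-3}$\\
15 & 0.0822 & 0.149 & 0.138 & $1.1\times10^{-3}$ & 0.023\\
20 & 0.0609 & 0.179 & 0.165 & $5\times10^{-3}$ & 0.041\\
30 & 0.0393 & 0.186 & 0.168 & 0.025 & 0.069\\
40 & 0.0281 & 0.169 & 0.148 & 0.052 & --\\
50 & 0.0210 & 0.147 & 0.124 & 0.068 & --\\
60 & 0.0161 & 0.126 & 0.101 & 0.045 & --\\
\hline
\end{tabular}
\caption{Lower bounds on the branching ratio of $h_1\to h_2h_2$. The entries $\bar\epsilon$, $E$, and BR are rounded down.}
\end{table}

It remains to consider $|a_2|>0.1$.
Assumption (i) gives $b_3^2\le9b_4M^2/2$ for any $a_2$.
If $b_4\le4\pi$ and $|\sin\theta|\le0.01$, Eq.~(\ref{l122}) then gives $|\lambda_{122}|>15$ GeV.
This is far above the couplings that correspond to Table 1.
Thus, for $b_4\le4\pi$, every parameter point that satisfies (i)--(iii) has either $\sigma(Zh_2)>10^{-4}\sigma_{\rm SM}$ or a branching ratio at least as large as the entry in the fifth column.

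\section{Discussions}

Let us compare with Eq.~(\ref{krs}), which corresponds to $\epsilon\ge0.29$.
At zero mixing, Eq.~(\ref{main}) gives $\epsilon\ge1/3$ for a light singlet, and it becomes weaker than Eq.~(\ref{krs}) above about 20 GeV.
It thus establishes the parametric form of that estimate, and extends it to any mixing angle.
Eq.~(\ref{second}) is stronger than Eq.~(\ref{krs}) for $m_2\le28$ GeV, which is the mass range in which the scans of Ref.~[11] survive the Higgs data [13].
The gain in the coupling is a factor 2.7 at 10 GeV and 1.6 at 20 GeV, or factors of 7 and 2.6 in the width.
For a $Z_2$ symmetric potential, the condition $a_2>2m_2^2/v^2$ is well known [11, 17].
Eq.~(\ref{second}) shows that, as $m_2\to0$, the cubic coupling $b_3$ cannot lower this threshold.

Neither bound on $a_2$ can be improved by a large factor at small mass.
To see this, take $\theta=0$ and $M\to0$, so that $\mu\to0$, $\beta=0.323$, and $\rho=0.8923+0.1077w$.
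Write $r=s\sqrt{\epsilon/2}$, so that $z=r^2$, and define $F=B'/z'$.
The derivative of Eq.~(\ref{minx}) is $z'\,[F-\rho+(w-z)_+]$.
We give two examples.

First, let $F=2.2-4.32r+3.13r^2$, which has $\epsilon=1/2.2$.
Since $F>z$ everywhere, the present vacuum is the only minimum at $T=0$.
The symmetric minimum is the larger root of $F=\rho$, and there $P(0)-P(\ell)=1.565r^4-1.44r^3$.
This equals $w^2/2$ at $w_c\simeq0.29$, which gives $v_c/T_c\simeq1.1$.
The symmetric minimum becomes unstable when $z=w\simeq0.988$.
At that point $dF/dz\simeq0.96<1$, so it merges with the barrier and the bounce action tends to zero.
Assumptions (i)--(iii) are therefore satisfied, and the coefficient 3 in Eq.~(\ref{main}) cannot be replaced by a number below 2.2.

Second, let $F=0.8+0.21z$, which has $\epsilon=1.25$.
Here $F>\min(z,1)$, so (i) holds.
The singlet leaves the origin continuously while $w$ is still negative, so (iv) holds.
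The two phases are degenerate at $w_c\simeq0.26$, where $v_c>T_c$, and the barrier vanishes at $w\simeq0.90$.
Thus, as $m_2\to0$, the smallest allowed value of $\epsilon$ lies between 1 and 1.25.
We do not claim that the coefficients of the mixing terms in Eq.~(\ref{main}) are optimal.

Higgs factories are expected to reach branching ratios of a few times $10^{-4}$ in $h_1\to h_2h_2\to4b$, for $15\le m_2\le60$ GeV [18].
All entries of Table 1 in this mass range are larger.
For Higgs-strahlung, present projections reach $\sin^2\theta$ somewhat below $10^{-3}$ [19].
Our bounds therefore leave a window, roughly $0.01<|\sin\theta|<0.03$, in which they do not guarantee a discovery.
A sensitivity of $\sin^2\theta=10^{-4}$ would close it.

Our results are exact for the potential $V^0+V^T$ and for homogeneous nucleation at the temperature of the plasma.
They do not include the higher thermal corrections or the zero temperature loops, which Refs.~[5, 12] treat at one loop.
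The scans of Ref.~[11] found that the cubic term from gauge boson loops changes little at small mixing.
That term can by itself produce a barrier along a nearly flat direction [7, 12], and our proof does not cover this mechanism.
We also say nothing about singlets heavier than 60 GeV, and Eq.~(\ref{second}) is proved only at zero mixing.

\section{Conclusions}

We have studied the strongly first order electroweak phase transition in the SM with a real singlet lighter than 60 GeV, at leading order in the thermal corrections.
The singlet self-couplings were eliminated analytically, and the bounce action was bounded from below for all tunneling paths.
The result is the necessary condition of Eq.~(\ref{main}), which applies to every value of the mixing angle.
It guarantees a minimal rate either for Higgs-strahlung of the light scalar or for Higgs decays into a pair of them.
At zero mixing, the requirement that the universe reach the initial phase gives Eq.~(\ref{second}).
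This bound exceeds the previous estimate by a factor that approaches 3.4 for a light singlet, and in that limit the true threshold is at most 25\% higher.

\end{document}
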